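\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\Mo}{{\mathcal Z}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\k}{\Bbbk}
\def\set#1{{\{#1\}}}
\def\abs#1{{|#1|}}
\def\angl#1{{\langle #1\rangle}}

\newcommand{\ch}[2]{\draw (#1,0) to[bend left=60] (#2,0);}
\newcommand{\obs}[2]{\begin{tikzpicture}[scale=0.45,baseline=0pt]
\path (0.4,-2.2) rectangle (6.6,1.7);
\draw (1,0)--(6,0);
\draw[line width=1.8pt] (3,0)--(4,0);
#2
\foreach \p in {1,...,6}
 {\fill (\p,0) circle (4pt); \node[below] at (\p,0) {\tiny\p};}
\node at (3.5,-1.7) {$G_{#1}$};
\end{tikzpicture}}

\begin{document}

\title[Missing edges, paths, and Massey products]%
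{Missing edges, paths, and Massey products in moment-angle complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each missing edge of a simplicial complex $K$ determines a class of
degree $3$ in the cohomology of the moment-angle complex $\Mo_K$.
A theorem of Denham and Suciu, corrected by Grbi\'c and Linton,
detects the non-trivial triple Massey products of these classes by
a list of obstruction graphs. We give a short proof which replaces
the list by one condition on a path, and treats all the graphs at once.
The theorem was originally stated for arbitrary classes of degree $3$.
We show that in this generality the criterion holds for six vertices
and fails for seven.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{Moment-angle complexes}
\label{intro:mom}

Let $K$ be a simplicial complex with vertex set $[n]=\set{1,\dots,n}$.
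Its {\em moment-angle complex} $\Mo_K$ consists of the points
$z\in (D^2)^{\times n}$ for which $\set{i : \abs{z_i}<1}$ is a face
of $K$; see \cite{BP15}. We write $\Gamma$ for the $1$-skeleton of $K$,
and $G$ for the complementary graph, whose edges are the missing edges
of $K$. Coefficients are in $\k$, which is any field or $\Z$.

The ring $H^*(\Mo_K,\k)$ is multigraded by the subsets of $[n]$.
The group $H^3(\Mo_K,\k)$ has a basis $\set{e_A}$ indexed by the edges
of $G$, and its multihomogeneous elements are the scalar multiples
of the classes $e_A$.

\subsection{Massey products and obstruction graphs}
\label{intro:massey}

The first non-trivial Massey products in moment-angle complexes are due
to Baskakov \cite{Ba03}. Denham and Suciu \cite[Theorem 6.1.1]{DS07}
stated that $H^3(\Mo_K,\k)$ contains three classes with a non-trivial
Massey product exactly when one of five graphs is an induced subgraph
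of $\Gamma$, and that the resulting products are decomposable.

This statement needs two corrections. The first is known: there are
eight graphs, as Grbi\'c and Linton proved in \cite{GL20}. The second
concerns the classes. Both papers allow any elements of $H^3$ in the
statement, while both proofs take them to be multihomogeneous.
Example~\ref{ex:cube} shows that this hypothesis is necessary:
without it the theorem is false, with either list.

\subsection{A path criterion}
\label{intro:path}

In Theorem~\ref{thm:main} we prove the corrected theorem, including
decomposability, for all $K$ and $\k$. The proof goes through the
following condition:
\begin{quote}
{\em Some six-vertex induced subgraph of $G$ has a Hamiltonian path
whose middle edge lies on no $3$-cycle or $4$-cycle of that subgraph.}
\end{quote}
Any path $123456$ in $G$ gives a Massey product, represented by a
single monomial. A short cycle through the middle edge allows one to
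choose the representative $0$ instead. If there is no short cycle,
triviality of the product would give a function $h$ on the vertices
with $h(2)\ne h(5)$ and $h(2)=h(6)=h(1)=h(5)$.

The only earlier proof of the corrected theorem that we know is that of
\cite{GL20}. It parametrizes all defining systems for two families of
graphs, and proves the converse in four cases, which refer back to
those calculations. Here neither direction distinguishes between graphs,
and no group $H^1(K_J,\k)$ of a full subcomplex is computed. The eight
graphs appear only at the end, to translate the condition into its
familiar form.

Several ingredients come from earlier work. The representing cocycle,
its factorization, and the idea of choosing representatives whose
products vanish are in \cite[\S\S6.2--6.3]{DS07}; that idea also drives
the four cases of \cite{GL20}. Katth\"an \cite[Lemmas 2.4 and 2.5]{Ka17}
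gives an analogous representative for any monomial ideal, using the
Taylor complex. What we add is the path condition and the uniform
non-vanishing argument of \S\ref{subsec:nontrivial}.

\subsection{Arbitrary classes}
\label{intro:sums}

Section~\ref{sec:sums} is not needed for the proof. There we show
that the graph of the cube with one vertex deleted carries a non-trivial
product $\angl{e_A,e_B,e_C+e_D}$, although it contains no obstruction
graph. We also show that, over a field, no such example has fewer
than seven vertices.

\section{The cellular cochain algebra}
\label{sec:cochains}

This section recalls the standard model for $\Mo_K$ and describes
it in low degrees.

\subsection{The model and its Massey products}
\label{subsec:model}

Following Baskakov, Buchstaber, and Panov \cite{BBP04}, consider the
commutative differential graded algebra
\[
R=\Big(\k[x_1,\dots,x_n]\otimes{\textstyle\bigwedge}[u_1,\dots,u_n]\Big)
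\Big/\Big(x_i^2,\ x_iu_i,\ {\textstyle\prod_{j\in\sigma}}x_j
\text{ for }\sigma\notin K\Big),
\]
where $\deg u_i=1$, $\deg x_i=2$, $du_i=x_i$, and $dx_i=0$.
The one result we quote is that $R$ is connected to the singular
cochain algebra $C^*(\Mo_K,\k)$ by quasi-isomorphisms of differential
graded algebras. See Franz \cite[Theorem 1.1]{Fr24} for $\k=\Z$;
for a field, take the $\k$-dual of \cite[Theorem 2.1]{Fr24}.
Massey products in $H=H^*(\Mo_K,\k)$ may therefore be computed in $R$.

Let $\alpha,\beta,\gamma\in H^3$ be represented by cocycles $a,b,c$.
The product $\angl{\alpha,\beta,\gamma}$ is {\em defined} if
$\alpha\beta=\beta\gamma=0$, and then it is the set
\[
\set{[fc+ag] : df=ab,\ dg=bc}\subseteq H^8 .
\]
This is a coset of the {\em indeterminacy} $\alpha H^5+H^5\gamma$,
independent of the choice of $a,b,c$. It is {\em trivial} if it contains
$0$, and {\em decomposable} if it contains a product of two classes
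of positive degree.

Give both $x_i$ and $u_i$ the $i$th unit vector as multidegree.
The differential preserves multidegrees, and $R$ vanishes in those that
are not square-free. Thus $R=\bigoplus R_J$ and $H=\bigoplus H_J$,
with $J$ ranging over the subsets of $[n]$. Elements of a single
summand are called {\em multihomogeneous}.

\subsection{Low degrees}
\label{subsec:low}

We need only the bottom of Hochster's description \cite{Ho77} of $H_J$,
which can be read off directly. We often omit braces and commas from
sets of vertices, and write $\Gamma_J$ and $G_J$ for induced subgraphs.

Let $\partial_i$ be the odd derivation of $R$ sending $u_i$ to $x_i$ and
the other generators to $0$. These derivations anticommute, square to
zero, and add up to $d$. Fix $J\ne\emptyset$, let $u_J$ be the product of
the $u_i$ for $i\in J$ in increasing order, and put
$\chi_i=\partial_iu_J$ and $\chi_{ij}=\partial_i\partial_ju_J$.
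The lowest three degrees of $R_J$ are $\abs{J}$, $\abs{J}+1$, and
$\abs{J}+2$. They have as bases, respectively, $u_J$, the $\chi_i$ for
$i\in J$, and the $\chi_{ij}$ for the edges $i<j$ of $\Gamma_J$.
Identify a function $h\colon J\to\k$ with the cochain
$\sum h(i)\chi_i$. Then
\begin{equation}
\label{eq:d}
du_J=\sum_{i\in J}\chi_i,\qquad
dh=\sum_{ij\in\Gamma_J,\ i<j}\big(h(j)-h(i)\big)\chi_{ij}.
\end{equation}
Hence, in degree $\abs{J}+1$, the cocycles are the functions constant on
each component of $\Gamma_J$, and the coboundaries are the constant
functions.

It follows that $H^3$ has a basis consisting of the classes
\begin{equation}
\label{eq:e}
e_{ij}=[x_iu_j]=[u_ix_j],\qquad ij\in G .
\end{equation}
Note that the factor $x$ may be placed at either end of the edge.

\begin{lemma}
\label{lem:basic}
Let $\lambda\in\k$ be non-zero.
\begin{enumerate}
\item \label{b1}
If the edge $ij$ lies on a cycle of $\Gamma_J$, then
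$\lambda\chi_{ij}\in R_J$ is not a coboundary.
\item \label{b2}
For disjoint edges $A,B$ of $G$, we have $\lambda e_Ae_B=0$ if and only
if some edge of $G$ joins $A$ to $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $dh=\lambda\chi_{ij}$, then $h(i)\ne h(j)$ by \eqref{eq:d}, while $h$
is constant along the rest of the cycle. This proves \eqref{b1}.
For $p\in A$ and $q\in B$, formula \eqref{eq:e} gives
$e_Ae_B=\pm[\chi_{pq}]$. If some such $pq$ lies in $G$, this is zero,
since $x_px_q=0$. Otherwise $\Gamma_{A\cup B}$ is a $4$-cycle, and
\eqref{b1} applies.
\end{proof}

\section{Massey products of missing edges}
\label{sec:main}

We now state and prove the main theorem. A cycle is called
{\em short} if its length is $3$ or $4$.

\subsection{The eight obstruction graphs}
\label{subsec:statement}

Let $G_1,\dots,G_8$ be obtained from the path $123456$ by adding,
respectively, the sets of chords
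\[
\emptyset,\ \ \set{16},\ \ \set{26},\ \ \set{16,26},\ \
\set{15,16,26},\ \ \set{15,26},\ \ \set{13},\ \ \set{13,46};
\]
see Figure~\ref{fig:graphs}. The {\em obstruction graphs} are the
complements of these. They are the graphs of \cite[Figure 1]{GL20},
and the first five are those of \cite[Figure 2]{DS07}.

\begin{figure}[ht]
\centering
\obs{1}{}\obs{2}{\ch{1}{6}}\obs{3}{\ch{2}{6}}%
\obs{4}{\ch{1}{6}\ch{2}{6}}

\obs{5}{\ch{1}{5}\ch{1}{6}\ch{2}{6}}\obs{6}{\ch{1}{5}\ch{2}{6}}%
\obs{7}{\ch{1}{3}}\obs{8}{\ch{1}{3}\ch{4}{6}}
\caption{\textsf{Complements of the obstruction graphs}}
\label{fig:graphs}
\end{figure}

\begin{theorem}
\label{thm:main}
For any finite simplicial complex $K$, these conditions are equivalent:
\begin{enumerate}
\item[(i)]
Some multihomogeneous classes $\alpha,\beta,\gamma\in H^3(\Mo_K,\k)$
have a defined, non-trivial Massey product $\angl{\alpha,\beta,\gamma}$.
\item[(ii)]
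For some set $J$ of six vertices, $G_J$ has a Hamiltonian path whose
middle edge lies on no short cycle of $G_J$.
\item[(iii)]
Some induced subgraph of the $1$-skeleton of $K$ is isomorphic to an
obstruction graph.
\end{enumerate}
Furthermore, every Massey product as in {\rm (i)} is decomposable.
\end{theorem}

Both directions of (i)$\Leftrightarrow$(ii) use the same cocycle.
Suppose $123456$ is a path in $G$, not necessarily induced, so that
$x_ix_{i+1}=0$ for $1\le i\le 5$. Represent $e_{12},e_{34},e_{56}$ by
$a=u_1x_2$, $b=x_3u_4$, $c=x_5u_6$. Then $ab=0$ and
$bc=d(u_3u_4x_5u_6)$. So the Massey product is defined, and
\begin{equation}
\label{eq:omega}
[\omega]\in\angl{e_{12},e_{34},e_{56}},\quad\text{where}\quad
\omega=(u_1x_2u_3)(u_4x_5u_6)=\pm\chi_{25}.
\end{equation}
Both factors of $\omega$ are cocycles, so this product is decomposable.

\subsection{Proof of (ii)$\Rightarrow$(i)}
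\label{subsec:nontrivial}

Label the path $123456$. The absence of short cycles through $34$
says that
\begin{enumerate}
\item[(a)] $14$, $24$, $35$, $36$ are edges of $\Gamma$;
\item[(b)] for $i\in\set{1,2}$ and $k\in\set{5,6}$, at least one of
$ik$, $i3$, $4k$ is an edge of $\Gamma$.
\end{enumerate}
Indeed, (a) excludes the cycles $1234$, $234$, $345$, $3456$ from $G$.
The only short cycles through $34$ that remain possible are the
cycles $i34k$, which (b) excludes. In particular, $25\in\Gamma$.

Suppose the product \eqref{eq:omega} is trivial. Then $[\omega]$ lies in
the indeterminacy, and taking components of multidegree $[6]$ gives
\[
\omega=fc+ag+dh .
\]
Here $f$, $g$, $h$ are functions on $1234$, $3456$, $[6]$, respectively,
and $f,g$ are cocycles. Constants are coboundaries, so we may assume
$f(4)=g(3)=0$. By (a), $f$ then vanishes off the vertex $3$, and $g$
vanishes off the vertex $4$. Therefore
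\begin{equation}
\label{eq:dh}
dh=\pm\chi_{25}\pm f(3)\chi_{35}\pm g(4)\chi_{24}.
\end{equation}
Comparing with \eqref{eq:d}, we see that $h(2)\ne h(5)$. On the other
hand, $h(i)=h(k)$ for each of the other three pairs $(i,k)$ in (b):
\begin{itemize}
\item if $ik\in\Gamma$, this is immediate from \eqref{eq:dh};
\item if $i3\in\Gamma$, then $f(3)=f(i)=0$, so $h(i)=h(3)=h(k)$;
\item if $4k\in\Gamma$, then $g(4)=g(k)=0$, so $h(i)=h(4)=h(k)$.
\end{itemize}
Thus $h(2)=h(6)=h(1)=h(5)$, a contradiction. \qed

\subsection{Proof of (i)$\Rightarrow$(ii) and of decomposability}
\label{subsec:path}

The classes $\alpha,\beta,\gamma$ are non-zero multiples of
$e_A,e_B,e_C$, for some edges $A,B,C$ of $G$. Their Massey product
contains a class whose multidegree is the sum of the three
multidegrees. This class is non-zero, so $A,B,C$ are pairwise disjoint.
By Lemma~\ref{lem:basic}\eqref{b2}, $G$ has an edge from $A$ to $B$ and
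an edge from $B$ to $C$, and $\angl{e_A,e_B,e_C}$ is defined.
A scalar multiple of this set is contained in
$\angl{\alpha,\beta,\gamma}$, so we may assume that
$(\alpha,\beta,\gamma)=(e_A,e_B,e_C)$.

No vertex $q\in B$ has $G$-neighbors $p\in A$ and $r\in C$ at once.
Otherwise, by \eqref{eq:e}, we could choose representatives $a,b,c$
divisible by $x_p,x_q,x_r$; then $ab=bc=0$, and the product would be
trivial. So we may write $B=34$, where $3$ has neighbors in $A$ and none
in $C$, while $4$ has neighbors in $C$ and none in $A$.

Choose any neighbor of $3$ in $A$ and any neighbor of $4$ in $C$.
Call them $2$ and $5$, and write $A=12$ and $C=56$. Now $123456$ is a
path in $G$, so \eqref{eq:omega} holds and the product is decomposable.
Since $\omega\ne0$, we have $25\notin G$. The two neighbors were
arbitrary, so $34$ lies on no short cycle of $G_{A\cup B\cup C}$. \qed

\subsection{Proof of (ii)$\Leftrightarrow$(iii)}
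\label{subsec:list}

Let $E$ be the set of chords of the path $123456$. Conditions (a) and (b)
say that $E\subseteq\set{13,46,15,16,26}$, and that $E$ contains none of
the sets $\set{13,15}$, $\set{26,46}$, $\set{13,16,46}$. This holds for
$G_1,\dots,G_8$.

Conversely, take such a set $E$, up to reversal of the path. If it
contains neither $13$ nor $46$, we get one of $G_1,\dots,G_6$. If it
contains both, we get $G_8$. The remaining sets are $\set{13}$,
$\set{13,26}$, $\set{13,16}$, and $\set{13,16,26}$. Renumbering the
vertices along the paths $123456$, $134562$, $234561$, and $234561$,
respectively, identifies these graphs with $G_7$, $G_4$, $G_4$,
and $G_5$. \qed

\begin{remark}
\label{rem:indet}
The argument of \S\ref{subsec:nontrivial} also finds the indeterminacy
in multidegree $[6]$. It is spanned by $[\chi_{35}]$, present when
$13\in G$, and $[\chi_{24}]$, present when $46\in G$. If $13\in G$, then
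(a) and (b) place $35$ on one of the cycles $3516$, $35146$ of $\Gamma$,
so $[\chi_{35}]\ne0$; symmetrically for $[\chi_{24}]$. Hence a product as
in (i) with no indeterminacy in its own multidegree exists exactly when
one of the first six obstruction graphs occurs. This is the situation
treated in \cite[\S6.2]{DS07}.
\end{remark}

\section{Sums of missing edges}
\label{sec:sums}

In this last section we determine the least number of vertices for
which the word ``multihomogeneous'' is needed in Theorem~\ref{thm:main}.

\subsection{A $7$-vertex graph}
\label{subsec:cube}

The products $\angl{\alpha,\beta,\gamma_1}$ and
$\angl{\alpha,\beta,\gamma_2}$ may both be trivial, yet require different
choices of the cochain $f$ with $df=ab$. The next example exploits this.

\begin{example}
\label{ex:cube}
Let $K=\Gamma$ be the hexagon $135274$, together with a vertex $6$ joined
to $2$, $3$, and $4$. This is the graph of the cube with one vertex
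deleted. Its complement $G$ consists of the triangle $234$, the complete
graph on $1567$, and the edges $12$, $37$, $45$.

\begin{claim}
No induced subgraph of $\Gamma$ is an obstruction graph, but the product
$\angl{e_{12},e_{34},e_{56}+e_{67}}$ is defined and non-trivial.
\end{claim}

\begin{proof}
Up to symmetry, a six-vertex induced subgraph of $G$ omits $6$, $1$,
or $2$. The first is a triangular prism. The second is the union of the
triangles $234$, $567$ and the $4$-cycle $3457$. The third is the union
of that $4$-cycle and the complete graph on $1567$. In each of them every
edge lies on a short cycle, so conditions (ii) and (iii) fail.

Take $a=u_1x_2$, $b=x_3u_4$, and $c=(x_5+x_7)u_6$. Since $x_3x_7=0$,
we still have $ab=0$ and $bc=d(u_3u_4x_5u_6)$. So the product contains
the class $[\omega]$ from \eqref{eq:omega}. Suppose that
\[
[\omega]=e_{12}\,\eta+\zeta\,(e_{56}+e_{67}),\qquad \eta,\zeta\in H^5 .
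\]
The graphs $\Gamma_{3456}$ and $\Gamma_{3467}$ are connected, so $\eta$
has no component in these multidegrees. The graph $\Gamma_{1234}$ has
components $\set{2}$ and $\set{1,3,4}$, so the component of $\zeta$ in
$H_{1234}$ is $t[u_1x_2u_3u_4]$ for some $t\in\k$. In multidegrees
$123456$ and $123467$, the equation becomes
\[
(1-t)[\chi_{25}]=0\qquad\text{and}\qquad t[\chi_{27}]=0 .
\]
The edges $25$ and $27$ lie on the cycles $2536$ and $2746$ of $\Gamma$.
By Lemma~\ref{lem:basic}\eqref{b1}, we get both $t=1$ and $t=0$,
a contradiction.
\end{proof}
\end{example}

\subsection{Six vertices}
\label{subsec:six}

Over a field, the example has the fewest possible vertices.
Thus the six-vertex criterion of \cite[Proposition 6.1.2]{DS07}, with
the corrected list, does hold for arbitrary classes of degree $3$.
What fails for such classes is the reduction to six vertices.

\begin{proposition}
\label{prop:six}
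Suppose $\k$ is a field, $n\le 6$, and $\Gamma$ is not an obstruction
graph. Then every defined Massey product $\angl{\alpha,\beta,\gamma}$
of classes in $H^3(\Mo_K,\k)$ is trivial.
\end{proposition}

\begin{proof}
Fix a monomial $z_A$ representing each $e_A$, and represent the three
classes by $a=\sum\alpha_Az_A$, $b=\sum\beta_Az_A$,
$c=\sum\gamma_Az_A$. Call two edges of $G$ {\em remote} if they are
disjoint and no edge of $G$ joins them. Taking components of
$\alpha\beta=\beta\gamma=0$ and using Lemma~\ref{lem:basic}\eqref{b2},
we find
\begin{equation}
\label{eq:minors}
\alpha_A\beta_B=\alpha_B\beta_A,\qquad
\beta_A\gamma_B=\beta_B\gamma_A\qquad\text{for remote $A,B$.}
\end{equation}
Suppose an edge $A$ with $\alpha_A\ne0$ is a component of $G$. Then
\eqref{eq:minors} makes $b$ a multiple of $a$ and, unless $b=0$, makes
$c$ a multiple of $b$. So $ab=bc=0$, and the product is trivial.
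By symmetry, we may assume that no edge $A$ with $\alpha_A\ne0$ or
$\gamma_A\ne0$ is a component of $G$.

For disjoint, non-remote $A,B$, choose $y_{AB}=-y_{BA}\in R_{A\cup B}$
of degree $5$ with $dy_{AB}=z_Az_B$. For all other pairs put $y_{AB}=0$.
By \eqref{eq:minors}, $ab=d\sum\alpha_A\beta_B\,y_{AB}$, and likewise
for $bc$. So the Massey product contains the class of
\[
\sum\alpha_A\beta_B\gamma_C\,m(A,B,C),\qquad
m(A,B,C)=y_{AB}z_C+z_Ay_{BC},
\]
where the sum runs over pairwise disjoint edges with
$\alpha_A\beta_B\gamma_C\ne0$. In each term $A\cup B\cup C=[n]$, so
neither $A$ nor $C$ is remote from both of the other edges.
If $B$ is remote from both, the term is zero.

If $B$ is remote from neither, then $m(A,B,C)$ represents an element of
$\angl{e_A,e_B,e_C}$, which is trivial by Theorem~\ref{thm:main}. Its
class therefore lies in
\[
e_AH_{B\cup C}+H_{A\cup B}\,e_C=\alpha H_{B\cup C}+H_{A\cup B}\,\gamma .
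\]

If $B$ is remote from $A$ only, then $C$ is remote from neither $A$ nor
$B$. By \eqref{eq:minors}, the terms $(A,B,C)$ and $(B,A,C)$ have the
same coefficient, and
\[
m(A,B,C)+m(B,A,C)=-m(A,C,B).
\]
As $\alpha_A$ and $\alpha_B$ are non-zero, the preceding argument puts
the class of this cocycle in $\alpha H$. The terms with $B$ remote from
$C$ only are paired in the same way. Hence the class of the whole sum
lies in the indeterminacy.
\end{proof}

\end{document}
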